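\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\Box$\par\bigskip}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\Res}{{\mathrm{Res}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\enc}{\operatorname{enc}}
\newcommand{\dec}{\operatorname{dec}}
\renewcommand{\c}{\mathfrak{c}}

\title{The cost of a wall crossing: lower bounds for partition functions and volumes of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
{\small \tableofcontents}

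\section{Introduction}
Let $\Phi$ be a sequence of $N$ positive roots $e_i-e_j$ of $A_r$. Equivalently, $\Phi$ is an acyclic network with $r+1$ vertices and $N$ edges. For $a$ in the root lattice, the {\bf flow polytope} $P(\Phi,a)$ consists of the nonnegative solutions $t$ of $\sum_\phi t_\phi\phi=a$. Its number of integral points is the {\bf partition function} $k(\Phi)(a)$, and we write $\vol(\Phi)(a)$ for its volume. Both functions are polynomial on chambers.

These polynomials can be computed by iterated residues \cite{BDV}, \cite{BBCV}. They can also be computed by crossing walls, using the residue form that Boysal and Vergne \cite{BoV} gave to Paradan's formula \cite{Par}. Both methods eliminate $r$ variables one after another, and the article \cite{BoV} ends by raising the question of the complexity of such calculations. For distinct roots, time $r^{O(r)}$ is sufficient. One could hope that a good order of elimination, or another formula, would give $2^{O(r)}$. This happens for the Tutte polynomial of the same graph \cite{BHKK}, and thus for the number of integral points in the zonotope of $\Phi$.

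We show that no method achieves this, assuming the Exponential Time Hypothesis (ETH, recalled in Section \ref{sec:def}). Denote by $\log^*r$ the number of times $\log_2$ must be applied to $r$ to reach a number at most $1$.

\begin{theorem}\label{main}
Assume ETH. There is a constant $c>0$ such that no algorithm computes $\vol(\Phi)(a)$, and no algorithm computes $k(\Phi)(a)$, within any of the following bounds.
\begin{itemize}
\item Time $O\bigl(r^{\,cr/4^{\log^*r}}\bigr)$, for all sets $\Phi$ of distinct positive roots.
\item Time $O(r^{c\varepsilon r})$, for all sequences with $N\leq r^{1+\varepsilon}$. Here $0<\varepsilon\leq1$ is any constant.
\item Time $O(D^{cr})$, for all sequences with $N\leq Dr$. Here $D$ is any sufficiently large constant.
\end{itemize}
This holds even if $a=\sum_{i=1}^ra_i(e_i-e_{r+1})$ has integral coordinates $0\leq a_i\leq N^2$.
\end{theorem}

Both functions can be computed in time $(1+4N/r)^r$, up to a polynomial factor (Proposition \ref{upper}). So the last two items are optimal up to the value of $c$: the complexity is $(N/r)^{\Theta(r)}$. The first item is optimal up to a factor $O(4^{\log^*r})$ in the exponent, which we have not been able to remove. The theorem concerns arbitrary networks, and it gives no bound for the one set formed by all positive roots.

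The points $a$ of the theorem lie in the closure of a single chamber $\c_{\rm nice}$, which is adjacent to the exterior chamber. Thus evaluating the jump across one wall already has the full cost.

Exact counting of flows is $\#P$-hard \cite{DKM}, even for contingency tables with unary margins (see \cite{LM}, which also reports independent work of Panova). Such results do not exclude time $2^{O(r)}$. Bounds of the form $r^{\Omega(r)}$ are known for several decision problems \cite{LMS}, among them graph homomorphism \cite{Cy} and the feasibility of $r$ equations with an arbitrary $0/1$ matrix \cite{KPW}. Our systems are unimodular, so feasibility is decidable in polynomial time, and flows can even be counted approximately \cite{CL}. To our knowledge, no superexponential bound in $r$ was known for them.

The proof goes as follows. By the wall crossing formula, the volume on $\c_{\rm nice}$ determines sums over flows with arbitrary weights at the vertices. We use these sums to count solutions of linear equations whose unknowns range over prescribed lists. The link between the two requires the kernel $e^z$ on an edge, whereas a root gives $(1-z)^{-1}$. When roots may be repeated, we pass from one to the other by interpolation. When they may not, we spread each equation over many vertices and apply a correcting series, in the spirit of the Khovanskii--Pukhlikov operator. A short truncation of this series turns out to be enough.

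\subsection*{List of Notations}
\[\begin{array}{ll}
\Phi &\mbox{a sequence of $N$ positive roots of $A_r$.}\\
v(\Phi) &\mbox{the polynomial equal to $\vol(\Phi)$ on $\c_{\rm nice}$.}\\
h_j &\mbox{complete symmetric polynomial of degree $j$.}\\
S(G,f) &\mbox{sum over the flows of $G$ with vertex weights $f$.}\\
\nu &\mbox{number of clauses of a Boolean formula.}\\
w &\mbox{number of bits in a word.}\\
L_u &\mbox{list of allowed values of the unknown $x_u$.}\\
\sigma_i(x) &\mbox{left hand side of the equation $i$ of a list system.}\\
n &\mbox{number of unknowns of a list system.}
\end{array}\]

\section{Partition functions of type $A$}
\subsection{Definitions and notations}\label{sec:def}
A root $e_i-e_j$, with $1\le i<j\le r+1$, is an edge from $i$ to $j$. We call $r+1$ the sink. We assume that $\Phi$ spans the root space, and we normalize volumes by the lattices. As $\Phi$ is unimodular, $P(\Phi,a)$ is a lattice polytope for integral $a$. So $k(\Phi)(ma)$ is a polynomial in $m\geq1$ of degree at most $N-r$, and its coefficient of $m^{N-r}$ is $\vol(\Phi)(a)$. Hence it suffices to prove Theorem \ref{main} for the volume, with $0\leq a_i\leq N$.

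Call a formula in conjunctive normal form {\bf sparse} if each clause has at most three literals and each variable occurs at most three times. By the sparsification lemma \cite{IPZ}, and the usual replacement of a variable by a cycle of implications, ETH has the following equivalent form.

\medskip\noindent{\it There is $\gamma>0$ such that no deterministic algorithm decides satisfiability of sparse formulae with $\nu$ clauses in time $O(2^{\gamma\nu})$.}\medskip

Time means bit operations. We always assume that $\nu$ is large.

\subsection{An upper bound}
Bounds of the form $O(N/r)^{O(r)}$ are known; see \cite{GMPZ}. We include the short argument by binary digits, which is classical in one variable \cite{BM}.

\begin{proposition}\label{upper}
The numbers $k(\Phi)(a)$ and $\vol(\Phi)(a)$ can be computed in time $(1+4N/r)^r$ times a polynomial in $N$ and the binary length of $a$.
\end{proposition}
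\begin{proof}
Each $t_\phi$ is at most $\sum|a_i|$. Choose the binary digits of the $t_\phi$ one at a time, first all digits of weight $1$, then all those of weight $2$, and so on. While the digits of weight $2^s$ are being chosen, the remaining part of $a$ must be $2^s$ times a lattice point of $2^{-s}a-\sum_\phi[0,2]\phi$. If $d_i$ is the degree of the vertex $i$, there are at most $\prod_{i\le r}(2d_i+1)\leq(1+4N/r)^r$ such points. For each of them we keep the number of choices leading to it. This computes $k(\Phi)(a)$, and interpolation gives the volume.
\end{proof}

\subsection{The nice chamber}
Suppose that each vertex $i\leq r$ has outdegree $o_i\geq1$. Every wall has an equation $\sum_{i\in S}a_i=0$. So the open orthant $a_i>0$ lies in one chamber $\c_{\rm nice}$, and $\vol(\Phi)$ agrees on the closed orthant with a homogeneous polynomial $v(\Phi)$ of degree $N-r$.

We recall the jump formula (\cite{BoV}, Theorem 1). Let $\c_1,\c_2$ be adjacent chambers separated by a wall $W$ with primitive equation $E$, positive on $\c_1$. Let $\Phi_0=\Phi\cap W$, and let $V_{12}$ be a polynomial extending the volume polynomial of $\Phi_0$ on the common facet. Then the volume polynomials of $\c_1$ and $\c_2$ differ by
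\begin{equation}\label{jump}
\Res_{z=0}\left(V_{12}(\partial_x)\cdot\frac{e^{\langle a,x+zE\rangle}}{\prod_{\phi\in\Phi\setminus\Phi_0}\langle\phi,x+zE\rangle}\right)_{x=0}.
\end{equation}
Iterating it gives the Lidskii formula of Baldoni and Vergne \cite{BaV}.

\begin{lemma}\label{lid}
We have
$$v(\Phi)(a)=\sum_t\prod_{i=1}^r\frac{a_i^{j_i}}{j_i!},\qquad j_i=o_i-1+{\rm out}_t(i)-{\rm in}_t(i).$$
Here $t$ assigns a nonnegative integer to each edge not ending at the sink, ${\rm out}_t(i)$ and ${\rm in}_t(i)$ are its sums over the edges leaving and entering $i$, and terms with some $j_i<0$ are omitted.
\end{lemma}
\begin{proof}
Cross the wall $a_1=0$ from the exterior chamber. Then $\Phi_0$ is the network without the vertex $1$. In (\ref{jump}) we may put $x_1=0$. An edge from $1$ to $j\leq r$ contributes $(z-x_j)^{-1}=\sum_t x_j^tz^{-t-1}$, and an edge to the sink contributes $z^{-1}$. For a polynomial $V$ and a multi-index $\alpha$ we have $(V(\partial_x)\,x^\alpha e^{\langle a,x\rangle})_{x=0}=\partial^\alpha V(a)$. Therefore
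$$v(\Phi)=\sum_t\frac{a_1^{o_1-1+|t|}}{(o_1-1+|t|)!}\Bigl(\prod_{\phi=e_1-e_j,\ j\le r}\partial_{a_j}^{t_\phi}\Bigr)v(\Phi_0).$$
The lemma follows by induction on $r$.
\end{proof}

\begin{example}
For $\Phi=[e_1-e_2,e_1-e_3,e_2-e_3]$ we have $j_1=1+t$ and $j_2=-t$. Only $t=0$ contributes, and $v(\Phi)(a)=a_1$.
\end{example}

\section{Two counting problems}
\subsection{Flows with vertex weights}
Let $G$ be a bipartite multigraph with parts $I$ and $J$, with $g$ vertices, and with all degrees at most $d$. If $t$ assigns a nonnegative integer to each edge, let $t(i)$ be its sum over the edges at $i$. Given a function $f_i$ on $\Z_{\ge0}$ for each vertex, define
$$S(G,f)=\sum_t\prod_{i\in I\cup J}f_i(t(i)),$$
where $t$ is subject to $t(i)\leq d$ for all $i\in I$. Then $t(u)\leq d^2$ for $u\in J$.

\begin{proposition}\label{weights}
Suppose that the vertices are divided into $\kappa$ classes, each inside $I$ or $J$, and that $f_i$ depends only on the class of $i$. Put $p=\kappa(d^2+d)$. There is an explicit sequence $\Phi$ with
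$$r=g+p+d+1,\qquad N\leq6d^2g,$$
having the following properties.
\begin{itemize}
\item $S(G,f)$, as a polynomial in the values of the $f_i$, can be computed in time $N^{O(p)}$ from $(N+1)^p$ numbers $\vol(\Phi)(a)$ with $0\leq a_i\leq N$.
\item If $G$ is simple, the roots in $\Phi$ are distinct.
\end{itemize}
\end{proposition}
\begin{proof}
Direct $G$ from $J$ to $I$. For each class add $d^2+d$ {\it sources}, each with one edge to every vertex of the class. Add a sink, and $d+1$ {\it auxiliary} vertices, each with one edge to the sink. Join every vertex of $G$ to as many distinct auxiliary vertices as are needed to make its outdegree $d+1$. This is $\Phi$.

Set $a_i=0$ except at the $p$ sources. Interpolation gives the coefficients of the resulting restriction of $v(\Phi)$. Consider a term of Lemma \ref{lid} with $j_i=0$ away from the sources. Nothing enters the auxiliary vertices. A vertex $i\in I$ receives $d-t(i)$ from the sources, and a vertex $u\in J$ receives $d+t(u)$. A source $s$ emits $j_s-o_s+1$. So replacing each $a_s^{j_s}/j_s!$ by $\xi_s^{j_s-o_s+1}$ produces
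$$\sum_t\prod_{i\in I}h_{d-t(i)}(\xi^{(i)})\prod_{u\in J}h_{d+t(u)}(\xi^{(u)}).$$
Here $t$ runs over the same set as in $S(G,f)$, and $\xi^{(i)}$ is the set of variables of the sources attached to the class of $i$.

A term depends only on the number of vertices of each class having each value of $t(\cdot)$. The polynomials $h_1,\ldots,h_{d^2+d}$ in $d^2+d$ variables are algebraically independent, and the sizes of the classes are known. So distinct such data give linearly independent terms. A linear system of size $N^{O(p)}$ now gives the number of $t$ with given data. These numbers are the coefficients of $S(G,f)$.
\end{proof}

\subsection{Selectors}
A word is an element of $\{0,1\}^w$. Storing many Boolean variables in one word is the usual way to obtain superexponential bounds \cite{LMS}, \cite{Cy}. In our setting words can only be added. So we need to read one bit from each of $w$ words out of a single sum.

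\begin{definition}
A {\bf selector} of width $w$, with values in an abelian group $\CG$, consists of an abelian group $H$ with $|H|\leq4^w$, distinct elements $\epsilon_1,\ldots,\epsilon_w$ of $H$, and maps $\enc_\tau:\{0,1\}^w\to\CG$ for $\tau\in H$. We require that, for each $\tau$, the {\bf sum}
$$s=\sum_{j=1}^w\enc_{\tau-\epsilon_j}(x^j)\qquad(x^1,\ldots,x^w\in\{0,1\}^w)$$
determine the word $\dec_\tau(s):=(x^1_1,\ldots,x^w_w)$.
\end{definition}

\begin{lemma}\label{sel}
\begin{itemize}
\item For every $w$ there is a selector with values in $\F_2^{2w}$.
\item For every integer $w_0\geq1$ there is a selector of width $w\in[w_0/2,w_0]$ with nonnegative integral values, all of whose sums are less than $2^K$, where $w\le K\leq4^{1+\log^*w_0}w$.
\end{itemize}
\end{lemma}
\begin{proof}
For the first item take $H=\F_2^w$ with its standard basis, and $\enc_\tau(x)=(x,\tau x)$, the product being coordinatewise. If $(s,s')$ is a sum, then $s'-\tau s=\sum_j\epsilon_jx^j$ is the required word.

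For the second item, start with $w=K=1$, $H=0$ and $\enc(x)=x$. Given a selector with parameters $(w,K)$ and an integer $2\leq m\leq2^w$, we build one with parameters $(mw,4mK)$.

Its group is $H\times\F_2^m$, of order at most $4^{mw}$. Its distinguished elements are the $(\epsilon_j,b_l)$, where $b_1,\ldots,b_m$ is the standard basis. Cut a word $x$ into pieces $x[1],\ldots,x[m]$ of length $w$. Regarding $\lambda\in\F_2^m$ as a vector of integers $0$ and $1$, put
$$\enc_{\tau,\lambda}(x)=\bigl(\enc_\tau(x[l]),\ \lambda_l\enc_\tau(x[l])\bigr)_{1\leq l\leq m}.$$
Let $(s_l,s'_l)_l$ be the sum at $(\tau,\lambda)$ for words $x^{j,l}$. The coordinate $\lambda_l$ is changed only in the summands with second index $l$. Hence
$$s'_l-\lambda_ls_l=(1-2\lambda_l)\sum_j\enc_{\tau-\epsilon_j}(x^{j,l}[l]).$$
This determines the $j$th bit of $x^{j,l}[l]$ for every $j$, as required. Each of the $2m$ coordinates of a sum is less than $m2^K\leq2^{2K}$. So we may use the coordinates as digits in base $2^{2K}$, and no carry occurs.

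Apply this step with $m=2^w$ as long as the width remains at most $w_0$. This happens at most $\log^*w_0$ times. Then apply it once more with $m=\lfloor w_0/w\rfloor$, if this number is at least $2$.
\end{proof}

\subsection{List systems}
\begin{definition}
A {\bf list system} over an abelian group has unknowns $x_u$, $u\in J$, each restricted to a finite subset $L_u$ of the group, and equations
$$\sigma_i(x):=\sum_{u\in J_i}x_u=0\qquad(i\in I,\ J_i\subset J).$$
It has degree at most $\Delta$ if each equation contains at most $\Delta$ unknowns and each unknown occurs in at most $\Delta$ equations.
\end{definition}

The next lemma is the classical rearrangement of a three-stage switching network \cite{Ben}.

\begin{lemma}\label{clos}
Let $X,Y$ be finite sets. Every permutation $\Pi$ of $X\times Y$ can be written, in polynomial time, as $P'\Theta P$. Here $P$ and $P'$ preserve the second coordinate, and $\Theta(x,y)=(x,\theta_x(y))$, with at most $|Y|^2$ distinct permutations $\theta_x$.
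\end{lemma}
\begin{proof}
Let $M_{yy'}$ be the number of points of $X\times\{y\}$ which $\Pi$ sends into $X\times\{y'\}$. All line sums of $M$ equal $|X|$. Using Hall's theorem, repeatedly subtract the largest possible multiple of a permutation matrix supported in $M$. Each step creates a zero. So $M$ is a sum of $|X|$ permutation matrices, at most $|Y|^2$ of them distinct. They define a permutation $\Theta$ with the same matrix $M$. Let $P$ send the points counted by $M_{yy'}$ for $\Pi$ onto those counted for $\Theta$, and put $P'=\Pi P^{-1}\Theta^{-1}$.
\end{proof}

\begin{proposition}\label{lists}
Take a sparse formula with $\nu$ clauses and one of the selectors of Lemma \ref{sel}, with $w\geq6$ and $w16^w\leq\nu$. In time $2^{O(\log^2\nu)}$ one can construct a list system over $\CG^6$ which has a solution if and only if the formula is satisfiable. Moreover:
\begin{itemize}
\item it has $n=\Theta(\nu/w)$ unknowns, at most $n$ equations, degree at most $w+1$, and $2^{O(w)}$ distinct lists;
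\item each nonzero coordinate of an element of a list is, up to sign, a value or a sum of the selector.
\end{itemize}
\end{proposition}
\begin{proof}
Take $\Omega=H\times H\times\{1,\ldots,m\}$ with $m$ minimal such that $|\Omega|\geq6\nu/w+1$. Then $|\Omega|=\Theta(\nu/w)$. A family of words indexed by $\Omega$ has its bits in the {\it slots} $\Omega\times\{1,\ldots,w\}$.

Place the occurrences of the Boolean variables in distinct slots in two ways. In the first placement, the occurrences of each variable take consecutive slots of one word. In the second, the occurrences in each clause do. Greedy filling achieves both. Let $\Pi$ be a permutation of the slots taking the first placement to the second.

Call a word at $\omega$ {\it consistent} if, in the first placement, it gives equal bits to the occurrences of each variable. Call it {\it satisfying} if, in the second placement, it satisfies its clauses. Only $2^{O(w)}$ different conditions arise as $\omega$ varies. The formula is satisfiable exactly when $\Pi$ carries some family of consistent words to a family of satisfying words.

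Let $\tau_1,\tau_2:\Omega\to H$ be the two projections. Call a permutation $(\omega,j)\mapsto(\pi_j\omega,j)$ {\it elementary} if, for one of the projections $\tau$,
$$\tau(\pi_j\omega)=\tau(\omega)+\epsilon_j\quad\mbox{for all }\omega,j.$$
Let $G_b$ be the group of permutations of $\Omega$ preserving $\tau_b$. By Lemma \ref{clos}, $G_1G_2G_1$ is the whole symmetric group. Fix $j$, and let $s_b$ be the translation by $\epsilon_j$ in the coordinate $b$. As $s_1\in G_2$ and $s_2\in G_1$, the product $(G_1s_1)(G_2s_2)(G_1s_1)=G_1G_2G_1s_1$ is again the whole group. So each permutation of the slots which preserves $j$ is a product of three elementary ones. Applying Lemma \ref{clos} to $\Pi$, we get
$$\Pi=P_6P_5P_4\,\Theta\,P_3P_2P_1,$$
with each $P_l$ elementary. Write $\pi^l_j$ and $\tau^l$ for the data of $P_l$. Let $\theta^l_\omega$ be the action of $\Theta$ on the word at $\omega$ if $l=3$, and the identity otherwise. There are at most $w^2+1$ distinct maps $\theta^l_\omega$.

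For each $\omega\in\Omega$ we introduce the following unknowns.
\begin{itemize}
\item $X^l_\omega$, for $1\le l\leq6$, lies in the $l$th factor of $\CG^6$. Its list consists of the $\enc_{\tau^l(\omega)}(x)$. For $l=1$ we allow only consistent $x$.
\item $Y^l_\omega$, for $1\le l\leq6$, lies in the $l$th factor. Its list consists of the $-s$, with $s$ a sum at $\tau^l(\omega)$. For $l=6$ we allow only sums which decode to a satisfying word.
\item $W^l_\omega$, for $1\le l\leq5$, lies in the factors $l$ and $l+1$. Its list consists of the pairs
$\bigl(s,\,-\enc_{\tau^{l+1}(\omega)}(\theta^l_\omega\dec_{\tau^l(\omega)}(s))\bigr)$, with $s$ a sum at $\tau^l(\omega)$.
\end{itemize}
The equations are
$$Y^l_\omega+\sum_{j=1}^wX^l_{(\pi^l_j)^{-1}\omega}=0\quad(l\leq6),\qquad Y^l_\omega+W^l_\omega+X^{l+1}_\omega=0\quad(l\leq5).$$
The points $(\pi^l_j)^{-1}\omega$ have projections $\tau^l(\omega)-\epsilon_j$. In particular they are distinct. If the $X^l$ encode a family $x$ of words, the first equations force the $-Y^l$ to be sums decoding to $P_lx$. The second equations then force the $X^{l+1}$ to encode $\theta^lP_lx$. So all unknowns are determined by the $X^1$. If these encode $x$, the forced values belong to their lists exactly when $\Pi x$ is satisfying.

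There are $17|\Omega|$ unknowns and $11|\Omega|$ equations. A list depends only on $l$, $\tau_1(\omega)$, $\tau_2(\omega)$, $\theta^l_\omega$ and one of the conditions above. It can be tabulated by running through $2^{w^2}$ tuples of words.
\end{proof}

\section{Lower bound: the case of repeated roots}\label{sec:rep}
We begin with this case, where the reduction is purely algebraic. It uses a modulus amplifying polynomial, as in \cite{BT}, and Curticapean's block interpolation \cite{Cur}.

\begin{proposition}\label{rep}
There is an absolute constant $C$ with the following property. Let $w\geq6$ and $2^{Cw}\leq\nu$, and consider the list system over $\F_2^{12w}$ given by Proposition \ref{lists}. Its solutions can be counted in time $2^{O(n)}$ from $2^{O(n)}$ numbers $\vol(\Phi)(a)$, where $n\leq r\leq3n$, $N\leq2^{Cw}r$ and $0\le a_i\le N$.
\end{proposition}
\begin{proof}
Let $q=2^{12w}$. Choose a monic polynomial $P$ of degree $12w$, with coefficients $0$ and $1$, which is irreducible modulo $2$. Put $\CO=\Z[\zeta]/(P(\zeta))$. Identify $\F_2^{12w}$ with $\CO/2\CO=\F_q$, and lift each list to $\CO$ using coordinates $0$ and $1$. Let $\chi$ be the characteristic function of $2\CO$, and put
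$$\psi(z)=\bigl(1-z^{q(q-1)}\bigr)^q=\sum_{j<q^3}c_jz^j,\qquad\delta=\chi-\psi.$$
If $z\in2\CO$, then $z^{q(q-1)}\in2^q\CO$. Otherwise $1-z^{q(q-1)}\in2\CO$. In both cases $\delta(z)\in2^q\CO$.

The number of solutions is
$$\sum_x\prod_{i\in I}\chi(\sigma_i)=\sum_{F\subset I}\ \sum_x\ \prod_{i\in F}\delta(\sigma_i)\prod_{i\notin F}\psi(\sigma_i).$$
With $s=\lfloor12wn/q\rfloor+1$, this integer is at most $q^n<2^{qs}$. So it is determined by its class modulo $2^{qs}\CO$, and only the sets with $|F|\leq12wn/q$ matter. For each such $F$, run through the values of the unknowns occurring in the equations of $F$. There are at most $q^{12w(w+1)n/q}\leq2^n$ choices. We are left with at most $4^n$ sums
$$\Sigma=\sum_x\prod_{i\notin F}\psi(\sigma_i(x)),$$
in which some lists have been replaced by singletons. There are still $2^{O(w)}$ distinct lists.

Divide $I\setminus F$ into at most $\lceil n/q\rceil$ groups of at most $q$ equations. Give each group an integer $1\leq m\leq q^4$, and write $m_i$ for the integer of the group of $i$. Let $G$ have $m_i$ parallel edges between $i\notin F$ and each $u\in J_i$. Take $d=q^5$ and
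$$f_i(j)=c_j\,j!\,m_i^{-j},\qquad f_u(j)=\sum_{x\in L_u}x^j .$$
Then
$$S(G,f)=\sum_x\prod_{i\notin F}\ \sum_jc_j\,j!\sum_{|t|=j}\ \prod_{u\in J_i}m_i^{-t_u}\binom{t_u+m_i-1}{t_u}x_u^{t_u},$$
where $t\in\Z_{\geq0}^{J_i}$. Now $m^{-t}\binom{t+m-1}{t}$ is a polynomial in $1/m$ of degree at most $t$, with constant term $1/t!$. So $S(G,f)$ is a polynomial of degree less than $q^4$ in the variable $1/m$ of each group. By the multinomial theorem, its constant term is $\Sigma$. We obtain $\Sigma$ by interpolation from at most $q^{4\lceil n/q\rceil}\leq2^nq^4$ values.

Each value is given by Proposition \ref{weights}, with $n\le g\leq2n$ and with $\kappa,d,p$ all at most $2^{O(w)}$. If $C$ is large, then $p+d+1\leq\sqrt n$ and $6d^2\leq2^{Cw}$. This gives the stated bounds.
\end{proof}

We now prove the last two items of Theorem \ref{main}. Write $n\leq C_1\nu/w$.

Suppose that the volume can be computed in time $O(D^{cr})$ when $N\leq Dr$. Take $w=\lfloor C^{-1}\log_2D\rfloor$, so that $2^{Cw}\le D\leq2^{2Cw}$. Propositions \ref{lists} and \ref{rep} then decide satisfiability in time $2^{O(\nu/w)}2^{6cCC_1\nu}$. For $c\leq\gamma/(24CC_1)$ and $D$ large, this contradicts ETH.

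Suppose that it can be computed in time $O(r^{c\varepsilon r})$ when $N\leq r^{1+\varepsilon}$. Take $w=\lfloor\varepsilon(2C)^{-1}\log_2\nu\rfloor$. Then $\sqrt\nu\leq r\leq\nu$, so $2^{Cw}\leq r^\varepsilon$. The total time is at most $2^{o(\nu)}2^{12cCC_1\nu}$, and the same $c$ gives a contradiction.

\section{Lower bound: the case of distinct roots}\label{sec:dist}
Without parallel edges there is no multiplicity to interpolate. We work over $\Z$ instead, and compute the number of solutions with an error less than $1/2$.

\begin{proposition}\label{dist}
Let $n$ be large and $Q=\lfloor n^{1/10000}\rfloor$. Consider a list system over $\Z$ with $n$ unknowns, at most $n$ equations, degree at most $Q$, and at most $Q$ distinct lists, all contained in $[-Q,Q]$. Its solutions can be counted in time $2^{O(n\log\log n)}$ from $2^{O(n\log\log n)}$ numbers $\vol(\Phi)(a)$, where $\Phi$ consists of distinct roots, $n\leq r\leq4n$ and $0\leq a_i\leq N$.
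\end{proposition}

The proof occupies the next three subsections. Fix a power of two $B=2^b$ with $n^{1/100}\leq B<2n^{1/100}$, so that $Q\leq B^{1/100}$. Put
$$d=QB,\qquad Y=B^{-2/5},\qquad\Lambda=\lceil n\log^2n\rceil.$$
The letter $x$ denotes a point of $\prod_uL_u$. There are at most $n^n$ such points.

\subsection{Spreading the equations}
Each equation shares an unknown with fewer than $Q^2$ others. So the equations can be divided into $Q^2$ families, in each of which the sets $J_i$ are disjoint. Cut each family into {\it blocks} of $B-1$ equations, completing the last one by empty equations. There are at most $2n/B$ blocks.

Index the equations of a block by the nonzero $i\in\F_2^b$. Attach to the block $B$ {\it tests}, indexed by $\eta\in\F_2^b$, and let $J_\eta$ be the union of the $J_i$ with $i\cdot\eta=1$. There are at most $2n$ tests in all. We have $|J_\eta|\leq d$, and each unknown belongs to at most $d$ sets $J_\eta$.

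For real numbers $(\rho_i)_{i\neq0}$ with sum $\rho$, put $\hat\rho_\eta=\sum_{i\cdot\eta=1}\rho_i$. Then $\hat\rho_\eta-\rho/2=-\frac12\sum_i(-1)^{i\cdot\eta}\rho_i$, and orthogonality of characters gives
\begin{equation}\label{had}
\sum_\eta\Bigl(\hat\rho_\eta-\frac\rho2\Bigr)^2=\frac B4\sum_i\rho_i^2,\qquad\sum_\eta\hat\rho_\eta^{\,2}=\frac B4\Bigl(\rho^2+\sum_i\rho_i^2\Bigr).
\end{equation}

Define $\ell_\eta=\sum_{u\in J_\eta}x_u$ and $q_\eta=\sum_{u\in J_\eta}x_u^2$. Let $2\mu_\eta$ be the sum of the $x_u^2$ over all unknowns occurring in the block of $\eta$. We apply (\ref{had}) twice. With $\rho_i=\sigma_i(x)$, it shows that
$$\CE(x):=\frac4B\sum_{\mbox{\scriptsize all tests}}\ell_\eta^2$$
is a nonnegative integer, which vanishes exactly when $x$ is a solution. With $\rho_i=\sum_{u\in J_i}x_u^2\leq Q^3$ and the Cauchy--Schwarz inequality, it gives
\begin{equation}\label{flat}
\sum_{\mbox{\scriptsize all tests}}|q_\eta-\mu_\eta|\leq\frac{2n}B\cdot\frac{B^{3/2}Q^3}2\leq nB^{0.53}.
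\end{equation}

\begin{lemma}\label{extra}
The number of solutions can be found in polynomial time from $O(n\log n)$ values of
$$Z(\beta)=\sum_xe^{-\beta\CE(x)},\qquad1\leq\beta\leq2\log n,$$
each known with an error at most $n^{-2n}$.
\end{lemma}
\begin{proof}
Let $P(z)=\sum_xz^{\CE(x)}$, so that we want $P(0)$. Let $m=\lceil n\log_2n\rceil+2$, and consider
$$\sum_{j=0}^m(-1)^j\binom mjP\Bigl(\frac j{4m}\Bigr).$$
A monomial of degree less than $m$ contributes $0$. Any other monomial contributes at most $2^m4^{-m}$ in absolute value. So the sum has absolute value at most $n^n2^{-m}\leq1/4$. The terms with $j\geq1$ involve the values of $Z$ at $\beta=\log(4m/j)$, and their total error is at most $2^mn^{-2n}<1/4$. This determines the integer $P(0)$.
\end{proof}

\subsection{The correcting series}
For a test $\eta$ and a complex variable $y$, put
$$K_\eta(y)=\sum_{j=0}^dy^j\,h_j(x_u:u\in J_\eta),\qquad T_\eta(y)=\frac{\exp(y\ell_\eta+y^2\mu_\eta/2)}{K_\eta(y)}.$$
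The polynomial $K_\eta$ is what simple edges produce, and $T_\eta$ is the factor needed to turn it into an exponential.

\begin{lemma}\label{bounded}
For any set of tests, any $x$, and any $|y_\eta|\leq2Y$, the $K_\eta(y_\eta)$ are nonzero and
$$e^{-5n}\leq\prod_\eta|T_\eta(y_\eta)|\leq e^{5n}.$$
\end{lemma}
\begin{proof}
Let $|y|\leq2Y$. Then $|yx_u|\leq2B^{-0.39}\leq1/16$. As $h_j$ has at most $2^{j+d}$ terms, $\sum_{j>d}|y^jh_j|\leq4^{-d}$. Also $\prod_{u\in J_\eta}|1-yx_u|\leq2^d$. Hence
$$K_\eta(y)=(1+\theta)\prod_{u\in J_\eta}(1-yx_u)^{-1},\qquad|\theta|\leq1/2.$$
We have $|\log(1-z)+z+z^2/2|\leq|z|^3$ for $|z|\leq1/2$. So the product equals $\exp(y\ell_\eta+y^2q_\eta/2+\theta')$, with $|\theta'|\leq8B^{1.01-1.17}\leq1$. Therefore
$$\bigl|\log|T_\eta(y)|\bigr|\leq2Y^2|q_\eta-\mu_\eta|+2.$$
By (\ref{flat}), the sum of these bounds over all tests is at most $2nB^{-0.27}+4n\leq5n$.
\end{proof}

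\begin{corollary}\label{trunc}
Fix a set of tests. Let $T_\Lambda(y)$ be the part of total degree less than $\Lambda$ in the Taylor series of $\prod_\eta T_\eta(y_\eta)$ in the variables $y_\eta$. If the $y_\eta$ are purely imaginary and $|y_\eta|\leq Y$, then
$$\Bigl|\prod_\eta e^{y_\eta\ell_\eta}-T_\Lambda(y)\prod_\eta K_\eta(y_\eta)e^{-y_\eta^2\mu_\eta/2}\Bigr|\leq n^{-10n}.$$
\end{corollary}
\begin{proof}
Apply Cauchy's inequalities to $\lambda\mapsto\prod T_\eta(\lambda y_\eta)$ on $|\lambda|\leq2$. They give $|\prod T_\eta(y_\eta)-T_\Lambda(y)|\leq2^{1-\Lambda}e^{5n}$. The last product in the statement equals $\prod e^{y_\eta\ell_\eta}/T_\eta(y_\eta)$, so its modulus is at most $e^{5n}$. Finally $2^{1-\Lambda}e^{10n}\leq n^{-10n}$.
\end{proof}

\subsection{Reduction to flows}
We now compute $Z(\beta)$ with the accuracy required in Lemma \ref{extra}. In this subsection ${\rm i}=\sqrt{-1}$.

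\medskip\noindent{\it (i) Removing the large frequencies.}
Let $\gamma_\beta$ be the centered Gaussian law of variance $8\beta/B$. For real $\ell$ write
$$e^{-4\beta\ell^2/B}=\int e^{{\rm i}s\ell}\,d\gamma_\beta(s)=\psi(\ell)+\delta(\ell),$$
where $\psi$ is the part of the integral over $|s|\leq Y$. Then $|\psi|\leq1$ and
$$|\delta|\leq2\exp\bigl(-B^{1/5}/(16\beta)\bigr)\leq\exp(-B^{1/6}).$$
Expanding over the subsets $F$ of the set of tests, we get
\begin{equation}\label{expand}
Z(\beta)=\sum_F\sum_x\prod_{\eta\in F}\delta(\ell_\eta)\prod_{\eta\notin F}\psi(\ell_\eta).
\end{equation}
The sets with $|F|>nB^{-1/7}$ contribute at most $4^nn^n\exp(-nB^{1/42})\leq n^{-8n}$. We discard them. There remain $2^{o(n)}$ sets $F$.

\medskip\noindent{\it (ii) Fixing a few statistics.}
Fix $F$. Consider the integers $\ell_\eta$ for $\eta\in F$, and the integer $2\mu_\eta$ of each block. There are at most $2nB^{-1/7}$ of them, and each has absolute value at most $dQ^2<B^2/2$. Split the sum over $x$ according to their values. Write the condition that they take given values by Fourier inversion modulo $B^2$. The number of choices of values and frequencies is $n^{O(nB^{-1/7})}=2^{o(n)}$.

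In each resulting term the numbers $\delta(\ell_\eta)$, $\eta\in F$, and all the $\mu_\eta$ are replaced by constants. The point $x$ again runs over the whole of $\prod L_u$, with a weight
$$\prod_u\zeta^{\lambda_ux_u+\lambda'_ux_u^2},\qquad\zeta=e^{2\pi{\rm i}/B^2},\quad\lambda_u,\lambda'_u\in\Z/B^2\Z.$$

\medskip\noindent{\it (iii) Applying the correction.}
In (\ref{expand}), the product $\prod_{\eta\notin F}\psi(\ell_\eta)$ is an integral of $\prod_{\eta\notin F}e^{{\rm i}s_\eta\ell_\eta}$ for a measure of mass at most $1$. Before performing the exact splitting (ii), replace this integrand by its approximation from Corollary \ref{trunc}. The total error is at most $4^nn^nn^{-10n}\leq n^{-8n}$.

Once the $\mu_\eta$ are constants, the coefficient of $y^j$ in $T_\eta$ is a polynomial in $x$ of degree at most $j$. So $T_\Lambda$ has degree less than $\Lambda$ both in $x$ and in $y$. Its number of monomials is at most
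$$\binom{\Lambda+2n}{2n}^2=2^{O(n\log\log n)}.$$
Its coefficients are rational numbers of length $n^{O(1)}$. Arithmetic of truncated series computes them in time $2^{O(n\log\log n)}$.

Let $G$ be the simple graph joining each test $\eta\notin F$ to the unknowns in $J_\eta$. Expand the polynomials $K_\eta$. The contribution of a monomial $\prod x_u^{\alpha_u}\prod y_\eta^{\alpha_\eta}$ of $T_\Lambda$ is then a known constant times $S(G,f)$, where
$$f_u(j)=\sum_{x\in L_u}\zeta^{\lambda_ux+\lambda'_ux^2}x^{\alpha_u+j},\qquad
f_\eta(j)=\int_{-Y}^Y({\rm i}s)^{\alpha_\eta+j}e^{s^2\mu_\eta/2}\,d\gamma_\beta(s).$$

\medskip\noindent{\it (iv) Counting the classes.}
Nonnegative integers with sum less than $\Lambda$ take at most $\sqrt{2\Lambda}+1$ distinct values. So the number of distinct functions $f_u$ and $f_\eta$ is at most
$$\kappa=(QB^4+B^2)(\sqrt{2\Lambda}+1).$$
Thus $p=\kappa(d^2+d)\leq B^8n^{0.51}\leq n^{0.6}$. Proposition \ref{weights} gives the polynomial $S(G,f)$ in time $2^{o(n)}$, from $2^{o(n)}$ volumes. The roots used are distinct, and $n\leq r\leq4n$.

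Our approximation to $Z(\beta)$ is now a sum of $2^{O(n\log\log n)}$ products of $O(n)$ numbers, each of modulus at most $2^{n^{O(1)}}$. It suffices to know these numbers to $n^{O(1)}$ binary places. For the integrals this takes polynomial time, by termwise integration of the Taylor series. So we obtain $Z(\beta)$ with an error less than $n^{-2n}$. By Lemma \ref{extra}, Proposition \ref{dist} is proved.

\subsection{End of the proof of Theorem \ref{main}}
Apply Proposition \ref{lists} to the integral selector of Lemma \ref{sel}, with
$$w_0=\lfloor c'4^{-\log^*\nu}\log\nu\rfloor,$$
where $c'>0$ is a small absolute constant. Then $w\leq K\leq4c'\log\nu$. We get a list system over $\Z^6$ in which every coordinate of every $\sigma_i(x)$ has absolute value at most $(w+1)2^K\leq2^{2K}$. Map $\Z^6$ to $\Z$ by using the coordinates as signed digits in base $2^{2K+2}$. This does not change the solutions, and the lists now consist of integers of size $2^{O(K)}$. For $c'$ small enough, Proposition \ref{dist} applies.

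We have $n=\Theta(\nu\,4^{\log^*\nu}/\log\nu)$, so $n\log\log n=o(\nu)$. For $n\leq r\leq4n$ we have $\log^*r\geq\log^*\nu-1$, and therefore $4^{-\log^*r}\,r\log r=O(\nu)$. An algorithm as in the first item of Theorem \ref{main} would then decide satisfiability in time $2^{O(c\nu)+o(\nu)}$. This contradicts ETH when $c$ is small.

\section{Some consequences}
We finish with three counting problems on which the first bound of Theorem \ref{main} can be read directly.

\begin{corollary}
Assume ETH. There is $c>0$ such that none of the following can be counted in time $O\bigl(r^{\,cr/4^{\log^*r}}\bigr)$.
\begin{itemize}
\item Nonnegative integral $r\times r$ matrices with prescribed line sums of size $r^{O(1)}$ and a prescribed set of zero entries.
\item Subgraphs with prescribed degrees of a simple bipartite graph with $r$ vertices.
\item Orientations with prescribed outdegrees of such a graph.
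\end{itemize}
\end{corollary}
\begin{proof}
A flow on a simple network is a matrix with prescribed zeros, once each diagonal entry is chosen to bring its column sum to a fixed large value (\cite{Bar}, Section 1.4). This gives the first item.

For the second, restrict $S(G,f)$ to functions $t$ with values $0$ and $1$. For each class add $d$ new vertices, joined to all vertices of the class. The graph remains simple and bipartite. Count its subgraphs with degree $d$ at each old vertex and given degrees at the new ones. The generating polynomial of these numbers is $\sum_t\prod_i{\rm e}_{d-t(i)}(\xi^{(i)})$, where ${\rm e}_j$ is the elementary symmetric polynomial. It determines $S(G,f)$ as in Proposition \ref{weights}.

In Section \ref{sec:dist} now take $K_\eta(y)=\prod_{u\in J_\eta}(1+yx_u)$. This equals $\exp(y\ell_\eta-y^2q_\eta/2+\theta')$ with $|\theta'|\le1$. After changing the sign of $\mu_\eta$ in the exponentials, the rest of the proof is the same.

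For the third item, direct the edges of a subgraph from the first part to the second, and all other edges in the opposite direction. This is a bijection under which degrees and outdegrees determine each other.
\end{proof}

For a general network, then, no ordering of the roots and no choice of walls can make the calculations of \cite{BoV} or \cite{BBCV} singly exponential in the rank, unless ETH fails. Any such gain has to come from special features of the system considered.

\end{document}
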